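# Short firing sequences for 1-safe Petri nets of bounded treedepth

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that a 1-safe Petri net whose flow graph has bounded treedepth can reach each of its reachable markings in polynomially many steps. Moreover, every firing sequence of such a net has only polynomially many steps that cannot be undone. Reachability, which is PSPACE-complete already for bounded pathwidth, is therefore in NP for every fixed treedepth, and model checking a fixed Monadic Second Order (MSO) formula is in coNP. We also show that reachability is NP-hard for some fixed treedepth, and that the degree of the polynomial must grow with the treedepth. For networks of finite automata this gives a complete classification. On every class of communication graphs closed under subgraphs, reachability is in P, NP-complete or PSPACE-complete. The two borders are given by vertex integrity and treedepth.

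## 1 Introduction

A 1-safe Petri net with $n$ places may need exponentially many steps to reach a marking, and most questions about its behaviour are PSPACE-hard [4, 10]. The classical exceptions, such as marked graphs and live free-choice nets, restrict the way in which transitions may synchronize or conflict [9, 11]. Praveen and Lodaya [20] asked whether one can restrict the *shape* of the net instead. We determine which shapes allow a network of bounded-size automata to simulate a space-bounded machine, and what reachability costs on the other shapes.

*Structural parameters.* The flow graph of a net joins two places when a transition touches both. Praveen and Lodaya proved that reachability is W[1]-hard when parameterized by the pathwidth of this graph. They also proved that MSO model checking is fixed parameter tractable when parameterized by its vertex cover number and the formula size. They asked for other useful parameters and for tighter bounds.

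Treedepth is the standard parameter between vertex cover number and pathwidth. A small vertex cover allows a small core surrounded by single places. Small treedepth allows a hierarchy: a core with any number of subsystems, each again a core with any number of subsystems, down to a bounded depth.

*Results.* Our main result is an upper bound.

- For every $k$ there is a constant $C$ such that, in a 1-safe net with $n\ge2$ places and treedepth at most $k$, every firing sequence has at most $n^C$ irreversible steps, and every reachable marking is reachable in at most $n^C$ steps (Theorem 20).
- Hence reachability, coverability and deadlock are in NP for each fixed treedepth, and model checking any fixed MSO formula is in coNP (Corollary 21).

Neither the complexity class for reachability nor the form of the bound can be improved.

- Reachability is NP-hard for some fixed treedepth (Lemma 5), and the exponent $C$ must tend to infinity with $k$ (Proposition 7).

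Together these results give a trichotomy (Theorem 22).

- Consider networks of automata with at most $q$ states each, where $q$ is a sufficiently large constant, on a class of communication graphs closed under subgraphs. Reachability is in P if the connected graphs of the class have bounded vertex integrity. It is PSPACE-complete if the class has unbounded treedepth. In all other cases it is NP-complete.

*Perspective.* Symmetry alone does not explain the upper bound. Networks on trees of height two already have superpolynomially many markings up to symmetry. They can also simulate counters with any fixed polynomial number of exact zero tests (Section 3.3). Our theorem implies that they cannot use such tests to count to a superpolynomial number.

The proof bounds the number of strongly connected components that a run can cross. We first allow idle leaves to be added to the hierarchy. With enough of them the bottom level can be replaced by integer counters, which lowers the height. We then remove the idle leaves again. Removing them one parent at a time would cost a polynomial factor for each parent. The main step shows that only boundedly many parents need this treatment. We use well-quasi-orders to choose the exponent, and we obtain no explicit value for it.

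*Related work.* The closest result is due to Wrochna [23]. He showed that reconfiguration of graph homomorphisms is tractable on a class closed under subgraphs if the class has bounded treedepth, and can be PSPACE-complete otherwise. His moves are reversible and change one vertex at a time, so that a large instance can be retracted onto a small one. Petri nets have neither property, and an NP-complete region appears between his two cases. Bäckström and Jonsson [2] study planning problems on classes of causal graphs in a similar spirit.

Desel and Esparza [9] proved polynomial bounds on shortest firing sequences for subclasses of free-choice nets. Our bound places no condition on conflicts or liveness.

Systems on trees of bounded height also occur as nested counter systems [6] and as parameterized tree networks [7]. Those papers study coverability when the size of the tree is not fixed, and find non-primitive-recursive complexity. Here the tree is part of the input and the target is exact. To our knowledge, no upper bound below PSPACE was known for this problem.

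Several of our tools are adapted from earlier work. Lemma 10 is the Gröbner basis argument for symmetric ideals [5, 1], applied to reversible data nets by Ghosh and Lasota [14]. Counting identical processes goes back to German and Sistla [13]. Treating large counters as integers and building runs from Euler tours are familiar from Rackoff [21] and Kosaraju [17]. Leroux [18] proved that mutual reachability has short witnesses in vector addition systems. Testing a counter for zero by abandoning its store is used for nets with names [22].

## 2 Preliminaries

### 2.1 Petri nets

A Petri net has finite sets of places and transitions. Each transition has a set of input places and a set of output places. A marking assigns a number of tokens to each place. A transition is enabled if all its input places have a token. Firing it removes a token from each input place and adds one to each output place. A net with an initial marking is **1-safe** if no reachable marking has two tokens on a place. Input nets are promised to be 1-safe.

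A step from $M$ to $M'$ is **irreversible** if $M$ is not reachable from $M'$. The **flow graph** has the places as vertices, and two distinct places are adjacent if some transition has both among its input and output places.

**Definition 1 (Reachability, coverability, deadlock).** Given a 1-safe net, these problems ask respectively whether it can reach a given marking, a marking componentwise above a given marking, or a marking that enables no transition.

**Definition 2 (Network).** A *$q$-network* on a graph $G$ is a net whose places are partitioned into sets of size at most $q$, one for each vertex of $G$. Initially each set holds exactly one token. Each transition moves one token within the set of one vertex, or one token within each of the sets of two adjacent vertices. A token may be returned to the place it came from.

Thus a $q$-network is a 1-safe net describing automata with at most $q$ states that synchronize along the edges of $G$.

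### 2.2 Logics

A firing sequence is maximal if it is infinite or ends in a deadlock. MSO formulas are interpreted on the sequences of markings along maximal firing sequences, with places as unary predicates. The model checking problem asks whether all these sequences satisfy the formula. We use only Büchi's theorem [3]: the finite models and the infinite models of a formula are accepted by a finite automaton and a Büchi automaton, respectively.

### 2.3 Parameters

**Definition 3 (Treedepth, vertex integrity).** A graph has *treedepth* at most $k$ if there is a rooted forest on its vertices, with at most $k$ vertices on each path from a root, such that every edge joins an ancestor and a descendant. Its *vertex integrity* is the minimum, over vertex sets $X$, of $|X|$ plus the size of the largest component left after deleting $X$.

Treedepth is at most vertex integrity. A class closed under subgraphs has bounded treedepth if and only if it omits some path [19]. The treedepth of a net means that of its flow graph. A $q$-network on a graph of treedepth $k$ has treedepth at most $qk$: replace each vertex of the forest by a path through its places.

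## 3 Lower bounds for 1-safe Petri nets and networks

### 3.1 Networks, paths and pathwidth

The first bound is the standard simulation of a Turing machine; compare [16, 23].

**Proposition 4.** *For some $q$, reachability for $q$-networks on paths is PSPACE-hard.*

*Proof.* Fix a machine that decides a PSPACE-complete language in polynomial space and has a unique accepting configuration on each tape length. Use one vertex for each tape cell. Its places record the symbol in the cell and either the control state or the absence of the head. A move of the machine involves at most two adjacent cells. ∎

These nets have pathwidth less than $2q$. So reachability is PSPACE-complete for a constant value of pathwidth.

### 3.2 Networks, stars and treedepth

A *walker* is a nondeterministic finite control located at one node of a rooted tree. It can read the fixed kind of that node, read and rewrite a label there, and move to the parent or to a child. Kinds and labels come from finite sets.

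A $q$-network on the tree simulates a walker. The places of a node record its label and either the control state or the absence of the walker. The number $q$ depends only on the numbers of labels and control states.

Let $S(\lambda,m)$ be the tree whose root is joined to $m$ *centres* by internally disjoint paths of length $\lambda$, and in which each centre has $m$ leaves as children.

**Lemma 5.** *There is a $q$ such that, for each $\lambda\ge1$, reachability for $q$-networks on subgraphs of the trees $S(\lambda,m)$ is NP-hard.*

*Proof.* We reduce from 3-Partition [12]. An instance consists of positive integers $a_1,\dots,a_{3s},B$ in unary, with $\sum a_i=sB$ and $B/4<a_i<B/2$. It asks for a partition of the $a_i$ into $s$ groups of sum $B$.

Use an *item* centre with $a_i$ full leaves for each $i$, and $s$ *bin* centres with $B$ empty leaves each. The walker repeats the following round.

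1. It marks one unused item and one bin as current.
2. Any number of times, it empties a full leaf of the current item and fills an empty leaf of the current bin.
3. It marks the item as used, unmarks the bin, and returns to the root.

The walker finds a current centre by guessing a path, and blocks if the guess is wrong. Its size does not depend on $\lambda$.

In the target, the walker is at the root between rounds, all items are used and empty, and all bins are full. Each item is handled once and with a single bin. So the target is reachable exactly when the partition exists. ∎

With $\lambda=1$ we get NP-hardness for nets of treedepth at most $3q$. The same holds for coverability, since the target has a token at every vertex.

**Lemma 6.** *Let $\mathcal G$ be closed under subgraphs and have bounded treedepth. If its connected members have unbounded vertex integrity, then for some $\lambda$ it contains every $S(\lambda,m)$.*

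*Proof.* Choose $\ell$ such that no member of $\mathcal G$ has a path on $\ell$ vertices, and fix $m\ge2$. Take a depth-first search tree of a connected $G\in\mathcal G$. It has fewer than $\ell$ levels. Let $X$ consist of the nodes with at least $m$ children and all their ancestors.

Every edge of $G$ joins an ancestor and a descendant. So each component of $G-X$ is a subtree whose nodes have fewer than $m$ children, and it has at most $m^\ell$ vertices. Since vertex integrity is unbounded, we can choose $G$ with $|X|>(m\ell)^\ell$.

Then some $u\in X$ has at least $m\ell$ children in $X$. The subtree of each of these children contains a node with at least $m$ children. Among the nodes so found, $m$ are at the same distance $\lambda<\ell$ from $u$. Hence $G$ contains $S(\lambda,m)$. One value of $\lambda$ works for infinitely many $m$, and therefore for all $m$. ∎

### 3.3 Long firing sequences and treedepth

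**Proposition 7.** *For every $j\ge1$ there are a constant $k$ and, for each $m\ge2$, a 1-safe net of treedepth at most $k$ with $O(m^2)$ places that has a reachable marking requiring at least $m^j$ steps.*

*Proof.* We use a walker on a tree of height two. A *store* is a child of the root with $m$ leaves, each full or empty.

A counter is represented by $j$ *pools* of $m$ stores each. The kind of a store tells its counter and its pool. Stores are marked fresh, current or used. Initially all are empty, one in each pool is current, and the others are fresh. To increment or decrement the counter, the walker fills or empties one leaf in the current store of every pool. Thus each pool contains as many full leaves as the value of the counter.

For a zero test, the walker chooses a *level* $i\le j$ and does the following.

1. It marks the current stores of pools $1,\dots,i$ as used.
2. It marks any number of used stores of pools $1,\dots,i-1$ as fresh.
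3. It makes one fresh store current in each of pools $1,\dots,i$.

At the end it erases the marks. The target requires all stores to be empty and unmarked.

A computation with values at most $m$, final value zero and fewer than $m^j$ correct tests can be simulated. Give the $t$-th test level $1+\max\{i:m^i\mid t\}$, and refresh all the stores allowed.

Conversely, consider a run reaching the target. We show by downward induction on $i$ that the counter is zero at the start, at the end, and at every test of level at least $i$. For $i=j+1$ this is immediate. Between consecutive such moments for $i+1$, pool $i$ starts and ends empty, and each of its stores is current for at most one uninterrupted period. A store changes only while it is current, so it is empty before and after that period. Hence pool $i$ is empty at every test of level $i$.

Now take counters $x_1,y_1,\dots,x_j,y_j$ and one extra store that is initially full. The program starts by emptying leaves of the extra store, incrementing every $y_i$ for each leaf. It never touches this store again, so the target forces $y_i=m$. It then runs loop 1, where loop $i$ is as follows.

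- Repeatedly decrement $y_i$, increment $x_i$, and run loop $i+1$ if $i<j$. Then test $y_i=0$.
- Repeatedly decrement $x_i$ and increment $y_i$. Then test $x_i=0$.

Finally it decrements all $y_i$ to zero. With correct tests, the innermost body runs $m^j$ times and each counter is tested at most $m^{j-1}$ times. The tree has $O(m^2)$ nodes, and the walker depends only on $j$. ∎

## 4 Treedepth and firing sequences of 1-safe Petri nets

We work with rewriting systems on labelled trees. The induction on height introduces integer counters and infinite sets of rules, so we allow both from the start.

### 4.1 Tree systems

**Definition 8 (Tree system).** Fix a finite set $Q$ of states and integers $r\ge0$ and $h\ge1$.

- A *configuration* $c$ is a finite rooted tree of height at most $h$ in which each node $v$ has a state $c(v)\in Q$ and a vector $z_c(v)\in\mathbb Z^r$. The root has depth $0$. The *size* of $c$ is its number of nodes plus $\sum_v\|z_c(v)\|_1$.
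- An *embedding* is an injective map of nodes that preserves the root, the parent relation and states. It ignores vectors.
- A *rule* is a pair $(a,a')$ of configurations on the same tree. Applying it to $c$ at an embedding $\iota$ of $a$ gives each $\iota(v)$ the state $a'(v)$ and adds $z_{a'}(v)-z_a(v)$ to its vector. Other nodes are unchanged and are called *idle*.

A *tree system of height $h$* is a set of rules, possibly infinite.

Write $c\Rightarrow c'$ if finitely many rule applications lead from $c$ to $c'$. Write $c\sim c'$ if $c\Rightarrow c'$ and $c'\Rightarrow c$. We often use the following observation: if $a\Rightarrow a'$, and applying the pair $(a,a')$ as a rule turns $c$ into $c'$, then $c\Rightarrow c'$.

**Definition 9 (Chain).** A *chain* is a sequence $c_1\Rightarrow\dots\Rightarrow c_N$ with $c_t\not\sim c_{t+1}$ for all $t$. It is an *$n$-chain* if its elements have size at most $n$. A height $h$ is *tame* if, for every tree system of height $h$, the lengths of $n$-chains are bounded by a polynomial in $n$.

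Distinct elements of a chain are never mutually reachable, and every subsequence of a chain is a chain. We will prove that every height is tame.

We use Higman's lemma [15], applied once for each level, in the following form. Ordered trees of bounded height, with labels from a well-quasi-order, are well-quasi-ordered by injective maps that preserve root, parent relation and sibling order and do not decrease labels. The same then holds for unordered trees. In particular:

- every set of such trees has a finite subset with an element below each member of the set;
- there is no infinite strictly decreasing sequence of downward closed sets.

### 4.2 Cancelling idle subtrees

Let $\approx$ be an equivalence on a set $\mathcal C$ of configurations, relating only configurations on the same tree. Call it *stable* if applying a pair $a\approx a'$ to any $c\in\mathcal C$ yields a configuration equivalent to $c$.

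**Lemma 10.** *Every stable equivalence has a finite symmetric subset of pairs whose applications connect any two equivalent configurations.*

*Proof.* Order the children of every node, and number the states. Write $z^+,z^-$ for the positive and negative parts of a vector $z$. The *key* of $c$ lists $(c(v),z_c^+(v),z_c^-(v))$ over the nodes in preorder. Keys on a fixed tree are well-ordered lexicographically. Call $c$ *reducible* if it is equivalent to a configuration with a smaller key.

By Higman's lemma, there are finitely many reducible configurations $a$ such that each reducible $c$ admits an order-preserving embedding $\iota$ of one of them with $z_a^\pm(v)\le z_c^\pm(\iota(v))$ for all $v$. For each such $a$ choose $a'\approx a$ with a smaller key.

Apply $(a,a')$ at $\iota$. The new key is componentwise at most the key of $c$ plus the difference $\mathrm{key}(a')-\mathrm{key}(a)$, placed at the image of $\iota$. Since $\iota$ preserves preorder, the new key is lexicographically smaller. Thus these pairs reduce every configuration to the least element of its class. Take them together with their inverses. ∎

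Fix a tree system. Let $0\le j<h$, and let $D$ be a set of labelled trees of height less than $h-j$. A *$D$-forest* is a finite disjoint union of copies of trees in $D$. For a node $v$ of depth $j$, let $c+_ve$ be $c$ with the forest $e$ attached below $v$. We omit $v$ when it is the root.

A *placement* of a forest below $v$ is an injective map that preserves states and the parent relation and sends roots to children of $v$.

**Lemma 11 (Cancellation).** *For each $j$ and $D$ there is a $D$-forest $P$ with the following property. Let $c,c'$ be configurations on the same tree, and let $v$ have depth $j$. Suppose one map is a placement of $P$ below $v$ in both $c$ and $c'$. If $c+_ve\sim c'+_ve$ for some $D$-forest $e$, then $c\sim c'$.*

*Proof.* Consider configurations with exactly one marked node, of depth $j$, with the mark included in its state. Put $c\approx c'$ if they have the same marked node $v$ and, ignoring the mark, $c+_ve\sim c'+_ve$ for some $D$-forest $e$. This is a stable equivalence. Let $P_0$ be the union of forests witnessing the finitely many pairs given by Lemma 10. Then
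$$c\approx c'\quad\text{implies}\quad c+_vP_0\sim c'+_vP_0. \tag{1}$$

Next allow any set of nodes to be *frozen*, recording this in their states as well. Put $c\approx' c'$ if they have the same frozen nodes, agree on the states of those nodes, and satisfy $c\approx c'$ when freezing is ignored. This equivalence is also stable. Let $m$ bound the number of nodes in the pairs that Lemma 10 gives for it. Let $P$ consist of $m+1$ copies of $P_0$.

Given $c,c'$ as in the statement, freeze the image of $P$. Then $c\approx'c'$, so they are connected by applications of these pairs. All intermediate configurations retain the placement of $P$.

Each application of a pair $(a,a')$ touches at most $m$ nodes, so it misses one copy of $P_0$. Its embedding therefore extends to $a$ with $P_0$ attached below the marked node. By (1), the configurations before and after the application are mutually reachable. Hence $c\sim c'$. ∎

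### 4.3 Averaging over sibling leaves

The next lemma builds a cycle from runs that fit together only up to permuting leaves.

**Lemma 12 (Averaging).** *Let $L$ be a set of non-root leaves of a tree $T$. For $j\in\mathbb Z/\ell\mathbb Z$, let $c_j\Rightarrow c'_j$ be configurations on $T$, and put $\delta_j(x)=z_{c'_j}(x)-z_{c_j}(x)$. Let $H$ be the undirected graph joining $(j,x)$ to $(j+1,y)$ whenever $x,y\in L$ have the same parent and $c'_j(x)=c_{j+1}(y)$. Suppose that:*

1. *every $x\notin L$ satisfies $c'_j(x)=c_{j+1}(x)$ for all $j$, and $\sum_j\delta_j(x)=0$;*
2. *for all $j$, every node has equally many children in $L$ of each state in $c'_j$ and in $c_{j+1}$;*
3. *every component $\Gamma$ of $H$ satisfies $\sum_{(j,x)\in\Gamma}\delta_j(x)=0$.*

*Then $c_0\sim c'_0$.*

*Proof.* Let $\Pi$ be the group of permutations of $L$ that preserve parents. For $\pi\in\Pi$ we have $\pi c_j\Rightarrow\pi c'_j$. Form a directed multigraph with an edge $(j,\pi)$ from the vertex $(j,\text{states of }\pi c_j)$ to the vertex $(j+1,\text{states of }\pi c'_j)$.

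By conditions 1 and 2, the state assignments of $c'_j$ and $c_{j+1}$ lie in one orbit of $\Pi$. So at each vertex the incoming edges and the outgoing edges both correspond to cosets of its stabilizer, and their numbers are equal. The component of the edge $(0,\mathrm{id})$ thus has an Euler tour starting with that edge.

The tour gives a run from $c_0$ through $c'_0$ back to the states of $c_0$. It remains to check the vectors. The tour uses each index $j$ equally often, so vectors outside $L$ are restored by condition 1.

Fix $y\in L$. Let $N(j,x)$ count the edges $(j,\pi)$ of the tour with $\pi(x)=y$. The vector of $y$ changes by $\sum_{j,x}N(j,x)\delta_j(x)$. By condition 3, it suffices to show that $N$ is constant on components of $H$.

Let $(j,x)$ and $(j+1,x')$ be adjacent, with $c'_j(x)=c_{j+1}(x')=q$. If $y$ has a different parent, both counts are zero. Otherwise, let $s$ be the number of children in $L$ of that parent having state $q$ in $c_{j+1}$, and consider a vertex $(j+1,\sigma)$ of the tour. If $\sigma(y)=q$, exactly a fraction $1/s$ of its incoming edges map $x$ to $y$, and the same fraction of its outgoing edges map $x'$ to $y$. If $\sigma(y)\ne q$, none do. Summing over these vertices gives $N(j,x)=N(j+1,x')$. ∎

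**Lemma 13.** *Height $1$ is tame.*

*Proof.* Record the state and vector of the root and, for each state, the number of leaves in that state and the sum of their vectors. Configurations of size at most $n$ have polynomially many records.

Suppose $c\Rightarrow c'$ have the same record. Apply Lemma 12 with $\ell=1$ and $L$ the set of non-root nodes. For each component of $H$ there is a set $A$ of states such that the component is both $\{x:c(x)\in A\}$ and $\{x:c'(x)\in A\}$. Equality of the sums gives condition 3, so $c\sim c'$. Thus the elements of a chain have distinct records. ∎

### 4.4 Lowering the height

Until the end of Section 4.5, fix a system of height $h\ge2$ and assume that height $h-1$ is tame. A *branch* is the subtree rooted at a child of the root. We identify corresponding branches of configurations on the same tree.

For each $q\in Q$, apply Lemma 11 with $j=h-1$ and with $D$ consisting of a single node in state $q$. Let $K\ge1$ bound the sizes of the resulting forests.

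**Definition 14 (Supply).** A *supply* is a set $F$ of pairs $(v,q)$, where $v$ has depth $h-1$ and $q\in Q$. Obtain $c[F,\mu]$ from $c$ by attaching below $v$, for each $(v,q)\in F$, $\mu$ new leaves with state $q$ and vector zero. Write $c\sim_Fc'$ if $c[F,\mu]\sim c'[F,\mu]$ for some $\mu$, and hence for all larger $\mu$.

For a chain $B$, let $F(B)$ contain $(v,q)$ when $v$ has at least $K$ children in state $q$ in some element of $B$. For a set $R$ of branches, let $F\setminus R$ consist of the pairs of $F$ whose node lies outside these branches.

Each $\sim_F$ is an equivalence. If $c\Rightarrow d\Rightarrow d'\Rightarrow c'$ and $c\sim_Fc'$, then $d\sim_Fd'$.

**Lemma 15.** *Suppose the same $K$ children of $v$ have state $q$ in both $c$ and $c'$. If $c\sim_{F\cup\{(v,q)\}}c'$, then $c\sim_Fc'$.*

*Proof.* Apply Lemma 11 to $c[F,\mu]$ and $c'[F,\mu]$ for large $\mu$. ∎

If all but boundedly many branches are supplied, we can use the induction hypothesis.

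**Lemma 16.** *For every $b$ there is a polynomial $g$ with the following property. Let $B=(c_1,\dots,c_N)$ be an $n$-chain, let $F\supseteq F(B)$, and let $R$ be a set of at most $b$ branches. Then $c_t\not\sim_{F\setminus R}c_{t+1}$ for at most $g(n)$ indices $t$.*

*Proof.* We encode configurations in a system of height $h-1$.

*The encoding.* Consider any configuration $c$, any supply $F$, and any numbered set $R$ of at most $b$ branches. A *holder* is a node of depth $h-1$ outside $R$. A child $x$ of a holder $v$ is *pooled* if $(v,c(x))\in F$, and *single* otherwise.

Put $m=K|Q|$. A *register* is an element of $Q\times\{1,\dots,2m\}$. A *register assignment* gives distinct registers to the single children of each holder. The *account* of a child is its state if it is pooled, and its register if it is single. Given an assignment, form the *code* of $c$ as follows.

- In the $i$-th branch of $R$, tag the top node with $(i,\mathrm{top})$ and its children with $(i,\mathrm{child})$. Move these children, with their subtrees, below the root. Tags are part of the state.
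- Delete the children of each holder $v$. Add to the state of $v$ the set $\{q:(v,q)\in F\}$ and the list of registers in use, with the states of their occupants.
- Extend the vector of $v$ by the number of pooled children in each state and, for each account, the sum of the vectors of the children in that account. Pad the vectors of other nodes with zeros.

The code has height at most $h-1$ and size at most that of $c$.

Call assignments for $c$ and $c'$ *coherent* if two conditions hold at each holder:

- a child that is single in both keeps its register;
- a child that is pooled with state $q$ in $c$ and single in $c'$ receives a register $(q,i)$ not in use in $c$.

The rules of the new system are the pairs of codes of $c\Rightarrow c'$, for all $F$, all $R$ and all coherent assignments. This system depends only on the original system and $b$.

In the given chain, each holder has fewer than $m$ single children, because $F\supseteq F(B)$. So we can choose assignments successively, each coherent with the previous one. The resulting codes satisfy $\hat c_1\Rightarrow\dots\Rightarrow\hat c_N$. Since height $h-1$ is tame, $\hat c_t\not\sim\hat c_{t+1}$ for only polynomially many $t$. We must show that $\hat c_t\sim\hat c_{t+1}$ implies $c_t\sim_{F\setminus R}c_{t+1}$.

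*Lifting a cycle.* Take a cycle of rule applications $a^0,a^1,\dots,a^\ell=a^0$ whose first step is the rule $(\hat c_t,\hat c_{t+1})$ itself. Tags and the sets $\{q:(v,q)\in F\}$ never change along it.

Step $j$ applies a rule obtained from some $d\Rightarrow d'$. Extend $d$ and $d'$ by the nodes of $a^j$ outside the image of the embedding, as idle nodes, using the tags to restore their original parents. Give each holder outside the image the single children listed in its state.

Next add idle pooled children. For each $(v,q)\in F\setminus R$, make the number of children of $v$ in state $q$ before the step equal to $\mu$ plus the corresponding count in $a^j$. Choose one $\mu$ so large that at least one idle child is added for every such pair and every step. Call the result $d_j\Rightarrow d'_j$. After the step, that number of children is $\mu$ plus the count in $a^{j+1}$. For the first step we have
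$$d_0=c_t[F\setminus R,\mu],\qquad d'_0=c_{t+1}[F\setminus R,\mu].$$

Each holder has equally many children in each state in $d'_j$ and in $d_{j+1}$. So its total number of children is the same in every step, and we may regard all these configurations as lying on one tree. Let $L$ be the set of children of holders. Conditions 1 and 2 of Lemma 12 hold.

*Checking condition 3.* Fix a holder $v$. An account $\alpha$ is in use in $d'_{j-1}$ exactly when it is in use in $d_j$. In that case its occupants in the two configurations all have the same state. So there is one component $\Gamma(\alpha,j)$ of $H$ containing $(j-1,x)$ for all its occupants $x$ in $d'_{j-1}$, and $(j,y)$ for all its occupants $y$ in $d_j$. We claim that this component does not depend on $j$.

If $\alpha$ is in use in both $d_j$ and $d'_j$, some child occupies it in both. For a state account this is an added idle child, and for a register it follows from coherence. Hence $\Gamma(\alpha,j)=\Gamma(\alpha,j+1)$. This proves the claim for accounts that are always in use, which include all state accounts that are ever in use.

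Otherwise $\alpha=(q,i)$ is a register that is sometimes free. Each maximal cyclic interval of its use begins with a step in which a child pooled in state $q$ receives it. Throughout that interval, its component is therefore the component of the account $q$. The claim follows.

Now let $\Gamma$ be a component formed by children of $v$, and let $A$ be the set of accounts with component $\Gamma$. A pair $(j,x)$ lies in $\Gamma$ exactly when the account of $x$ in $d_j$ lies in $A$, and also exactly when its account in $d'_j$ lies in $A$. Therefore $\sum_{x:(j,x)\in\Gamma}\delta_j(x)$ is the change, from $a^j$ to $a^{j+1}$, of the total of the entries of $v$ for the accounts in $A$. These changes sum to zero around the cycle.

Lemma 12 now gives $d_0\sim d'_0$, as required. ∎

Lemma 16 removes the supply from boundedly many branches. To remove it from all branches at once, we use idle copies of the supplied branches.

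**Lemma 17.** *Let $c\Rightarrow c'$. Suppose that $c\sim_{F\setminus R}c'$ and that $c\sim_{F\setminus(R\cup\{i\})}c'$ for every branch $i\notin R$. Then for large $\mu$ we have $c+e\sim c'+e$, where $e$ consists of one copy of each branch outside $R$ of $c[F,\mu]$ and of $c'[F,\mu]$.*

*Proof.* Number the branches outside $R$ as $1,\dots,s$. If $s=0$, the first hypothesis says $c\sim c'$. Assume $s\ge1$.

Let $\rho,\rho'$ be the parts of $c,c'$ consisting of the root and the branches in $R$. Let $x_i,x'_i$ be branch $i$ in $c,c'$, and let $y_i,y'_i$ be branch $i$ in $c[F,\mu],c'[F,\mu]$. For large $\mu$ we have runs
$$
\begin{aligned}
U_i:&\quad \rho'+x'_i+\sum_{j\ne i}y'_j\ \Rightarrow\ \rho+x_i+\sum_{j\ne i}y_j,\\
V:&\quad \rho+\sum_jy_j\ \Rightarrow\ \rho'+\sum_jy'_j.
\end{aligned}
$$

Starting from $c'+e$, perform $U_1,V,U_2,V,\dots,V,U_s$. In $U_i$, use the original branch $i$ as $x'_i$. For all other roles use branches of $e$, as follows.

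Before $U_j$, the role of branch $j$ repeats the pattern $y'_j\to y_j\to y'_j$. Give it to the copy of $y'_j$. After $U_j$, it repeats the pattern $y_j\to y'_j\to y_j$. Give it to the copy of $y_j$. Both copies are restored, so the run ends in $c+e$. ∎

### 4.5 Bounding chains

**Theorem 18.** *Every height is tame.*

*Proof.* We use induction on $h$, starting from Lemma 13 and keeping the setting of Section 4.4.

Let $D$ be a set of labelled trees of height at most $h-1$ that is downward closed under embeddings. For an element $c$ of a chain $B$, call a branch *good* if the corresponding branch of $c[F(B),\mu]$ lies in $D$ for every $\mu$. Call $B$ *$(D,b)$-confined* if each of its elements has at most $b$ branches that are not good. A subsequence $B'$ of a confined chain is confined, since $F(B')\subseteq F(B)$.

We prove that, for all $D$ and $b$, the $(D,b)$-confined $n$-chains have polynomially bounded length. Taking for $D$ the set of all trees then gives the theorem. By Higman's lemma, we may assume the claim, for every $b$, for all proper downward closed subsets of $D$.

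Let $P$ be the forest given by Lemma 11 for $j=0$ and $D$. Let it have $p$ nodes and trees $P_1,\dots,P_s$.

*Step 1: every long confined chain displays $P$.* Call $c\in B$ *rich in $B$* if $P$ has a placement below the root of $c[F(B),\mu]$ for some $\mu$.

If $c$ is not rich, then for some $l$ there are fewer than $s$ branches into which $P_l$ embeds for some $\mu$. Otherwise we could place $P_1,\dots,P_s$ greedily in distinct branches. The elements with a given $l$ form a $(D_l,b+s)$-confined chain, where
$$D_l=\{x\in D:P_l\text{ does not embed in }x\}.$$
This is a proper downward closed subset of $D$. So there is a polynomial $\Lambda(n)\ge1$ such that every $(D,b)$-confined $n$-chain of length $\Lambda(n)$ has a rich element.

*Step 2: idle branches make a long subchain reversible.* Let $B$ be a $(D,b)$-confined $n$-chain, and put $F=F(B)$. Losing a factor of at most $(n+1)^b$ in length, pass to a subchain whose elements all have the same set $R$ of branches that are not good.

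Apply Lemma 16, with bound $b+1$, to $R$ and to each $R\cup\{i\}$. Cut the subchain wherever one of these equivalences fails. There are polynomially many cuts, so the longest piece $B^*$ has length at least $|B|$ divided by a polynomial in $n$.

Any two elements $c\Rightarrow c'$ of $B^*$ satisfy the hypotheses of Lemma 17. The branches outside $R$ are good, so
$$c+e\sim c'+e\quad\text{for some }D\text{-forest }e. \tag{2}$$
It remains to bound the length of $B^*$.

*Step 3: cancelling the idle branches.* Cut $B^*$ into consecutive blocks of length $\Lambda(n)$, discarding a shorter remainder. In each block $W$, choose an element $c$ that is rich in $W$ and a placement of $P$ in some $c[F(W),\mu]$.

Some nodes of $P$ may be placed on added leaves. These leaves come from a set $G\subseteq F(W)$ of at most $p$ pairs. The *description* of $W$ consists of:

- the placement restricted to nodes sent into the original tree, which also determines $G$;
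- for each $(v,q)\in G$, a set of $K$ children of $v$ that all have state $q$ in some element of $W$.

There are at most $(n+1)^{p+pK}$ descriptions. We show that no $2p+2$ blocks share one, which completes the proof.

Suppose they do, and call them $W_0,\dots,W_p,W'_p,\dots,W'_0$ in chain order. Let $c_0\in W_0$ and $c'_0\in W'_0$ be the chosen rich elements. One map places $P$ in both $c_0[G,p]$ and $c'_0[G,p]$. Equivalence (2) remains true when these idle leaves are added. Lemma 11 therefore gives
$$c_0\sim_Gc'_0.$$

Write $G=\{g_1,\dots,g_k\}$ with $k\le p$, and put $G_i=\{g_{i+1},\dots,g_k\}$. We find $c_i\in W_i$ and $c'_i\in W'_i$ with $c_i\sim_{G_i}c'_i$, by induction on $i$.

For $i\ge1$, let $g_i=(v,q)$. Choose $c_i$ and $c'_i$ so that the $K$ children recorded for $g_i$ have state $q$ in both. Since
$$c_{i-1}\Rightarrow c_i\Rightarrow c'_i\Rightarrow c'_{i-1},$$
we have $c_i\sim_{G_{i-1}}c'_i$. Lemma 15 gives $c_i\sim_{G_i}c'_i$.

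Finally $G_k$ is empty, so $c_k\sim c'_k$. These are distinct elements of a chain, a contradiction. ∎

### 4.6 From tree systems to Petri nets

Theorem 18 bounds the number of strongly connected components on a run. We also need short paths inside each component.

**Lemma 19.** *For every tree system with $r=0$ there is a constant $C$ such that, if $c\sim c'$ have $n$ nodes, then at most $Cn$ rule applications lead from $c$ to $c'$.*

*Proof.* Call $(c,X,v,q)$ *feasible* if $X$ is a set of nodes, $v\notin X$, and some $d\sim c$ agrees with $c$ on $X$ and has $d(v)=q$. Record $X$, $v$ and $q$ in the labels. By Higman's lemma, there are finitely many feasible tuples, one of which embeds in each feasible tuple. For each of them fix a witness $d$ and a run to it. Let $C$ bound the lengths of these runs.

Copying a run along the embedding shows that every feasible tuple has a witness reachable in at most $C$ steps.

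Now correct the nodes of $c$ one at a time, taking for $X$ the set of nodes already corrected. The current configuration is always equivalent to $c'$ and agrees with it on $X$. So $c'$ witnesses feasibility of the next correction. ∎

Consequently, **every tree system with $r=0$ has polynomial diameter**. A run on $n$ nodes visits polynomially many $\sim$-classes, and its part within each class can be replaced by at most $Cn$ steps.

**Theorem 20.** *For every $k$ there is a constant $C$ such that every 1-safe net with $n\ge2$ places and treedepth at most $k$ has the following properties.*

1. *Every firing sequence from the initial marking has at most $n^C$ irreversible steps.*
2. *If $M$ is reachable and $M'$ is reachable from $M$, then $M'$ is reachable from $M$ in at most $n^C$ steps.*

*Proof.* Take a forest witnessing treedepth at most $k$, and add a new root above it. The places of a transition form a clique in the flow graph, so they lie on one path from the root. Attach the transition to its deepest place, or to the root if it has no places. Describe it by two subsets of $\{1,\dots,k\}$: the depths of its input places and the depths of its output places.

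The state of a node consists of its token bit and the set of descriptions attached to it. For each labelled path from the root and each description at its last node, include the rule that fires that description, provided its input places are marked and its other output places are unmarked.

This tree system depends only on $k$. Since the net is 1-safe, its firings at reachable markings are exactly the rule applications. Part 1 follows from Theorem 18, and part 2 from the diameter bound. ∎

The encoding also works for variables over any fixed finite domain, with arbitrary actions whose variables form cliques in a graph of bounded treedepth. In particular, solvable propositional planning tasks with this structure have plans of polynomial length.

**Corollary 21.** *For each fixed treedepth, reachability, coverability and deadlock for 1-safe nets are in NP. For each fixed treedepth and each fixed MSO formula, model checking is in coNP.*

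*Proof.* For the first statement, guess a firing sequence of the length given by Theorem 20.

For the second, take the finite automaton and the Büchi automaton for the negated formula. For each, extend the tree system above. The nodes for places occurring in the formula carry their names, and the root stores their current values and the state of the automaton. Every rule includes the root, so it can update this information. The resulting systems depend only on the treedepth and the formula.

A finite counterexample is a run to a deadlock at which the finite automaton accepts. An infinite counterexample exists exactly when there is a run to a configuration with an accepting Büchi state, followed by one step and a run back to that configuration. By the diameter bound, all these runs can be chosen of polynomial length. ∎

We can now classify networks by their communication graphs. Membership of the graph in the class is a promise.

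**Theorem 22.** *There is a constant $q_0$ such that, for every class $\mathcal G$ of graphs closed under subgraphs and every fixed $q\ge q_0$, reachability for $q$-networks on graphs in $\mathcal G$ is:*

1. *in P, if the connected members of $\mathcal G$ have bounded vertex integrity;*
2. *NP-complete, if they do not and $\mathcal G$ has bounded treedepth;*
3. *PSPACE-complete, if $\mathcal G$ has unbounded treedepth.*

*Proof.* Take $q_0$ large enough for Proposition 4 and Lemma 5.

In case 1, treat the connected components separately. In each, find by exhaustive search a bounded set $X$ whose deletion leaves pieces of bounded size. Two pieces have the same type if an isomorphism between them, fixing the places of $X$, preserves transitions and the target marking. There are boundedly many types.

Up to exchanging pieces of one type, a marking is determined by its restriction to $X$ and the number of pieces of each type in each local marking. There are polynomially many such records, and the target is the only marking with its record. Search the graph of records.

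In case 2, membership follows from Corollary 21, and hardness from Lemmas 5 and 6.

In case 3, the class contains all paths, so Proposition 4 gives hardness. Membership follows by guessing a run one marking at a time and applying Savitch's theorem. ∎

## 5 Conclusion

Long paths in the communication graph are necessary for a network of bounded-size automata to need superpolynomially many steps. Without them, both the diameter and the number of irreversible steps on a run are polynomial. Reachability then falls from PSPACE to NP, and Theorem 22 identifies the classes on which it remains NP-hard.

Proposition 7 shows that the exponent in Theorem 20 is unbounded, but our proof gives no computable upper bound for it. Determining its growth is the main question left open. We also do not treat branching time logics such as CTL, whose counterexamples need not be single runs.
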